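# Theory of in-phase locking in generalized hybrid Josephson junction arrays of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two SQUID cells sharing an inductance $l$ shunted by a series $r$-$c$ branch, Basler, Krech and Platov obtained the in-phase condition $l>1/(c\zeta^2)+r^2c$ by formal averaging. We prove that this condition decides the stability of unloaded $N\times M$ arrays at any bias in the running state and any noninteger flux $\varphi/2\pi$, provided $l\min\{M^2,\sin^{-2}(\varphi/2)\}$ is below a size-independent constant. At fixed flux, a single design therefore locks arrays of all lengths and widths. Junction capacitance is included for rows holding sufficiently many flux quanta. We also show that the condition is insufficient for low-loss shunts, even for two cells and within the range $l^2\ll r$ originally proposed. An oscillatory instability appears below an explicit resistance $r_c\propto l^{3/2}$, and we derive the corrected criterion.

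## I. Introduction

A two-dimensional Josephson junction array is useful as a microwave source only if its rows oscillate in phase [1]. Without load and flux, the relative phases of the rows are neutrally stable [2]. Flux couples the rows [3], but small, purely inductive horizontal connections select the anti-phase state [4]. Krech and Platov [5] found numerically that a capacitive branch parallel to these connections helps. They also reported that the stability boundaries of unloaded arrays did not change with array size.

Basler, Krech and Platov (BKP) [6] treated two cells of two overdamped junctions each. An expansion in $l$, followed by averaging, gave the in-phase condition

$$
l>\frac1{c\zeta^2}+r^2c ,\tag{1}
$$

where $\zeta$ is the oscillation frequency. Their only stated restriction on the losses is $l^2\ll r$. They left open a rigorous extension to larger arrays and the effect of junction capacitance. Later work addressed ladders [7] and two cells with more detailed junction models [8]. Related instabilities have been studied for junction stacks [9], and a sign rule like (1) governs rotors on an elastic support [10]. We know of no proof of (1) that is uniform in the array size.

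The obstacle is that a row is rigid only while $lM^2\ll1$. Wider rows have soft internal modes that are as slow as the locking itself, and their number grows with $M$. Here we control all these modes at once, without assuming a large bias. We also keep the relaxation of the horizontal resonator, which averaging omits, and find a second stability condition.

Section II defines the circuit, and Sec. III gives the exact perturbation equations. Section IV treats narrow rows, including resonance, and Sec. V treats wide rows. The two resulting criteria are stated in Sec. VI. Section VII discusses the consequences for array design.

## II. The array and its circuit equations

The array has $N\ge2$ rows in series, each with $M\ge2$ junctions in parallel. We use the normalized units of Ref. [6], call the time $t$, and make the following assumptions.

(i) The junctions are identical and resistively shunted, with McCumber parameter $\beta\ge0$.

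(ii) Each segment of an inner horizontal line is an inductance $l$ in parallel with a series $r$-$c$ branch. As in Ref. [6], all other inductances are neglected.

(iii) The flux $\varphi$ per cell is uniform. By symmetry we take $0<\varphi\le\pi$, and we write $b=\sin(\varphi/2)$.

(iv) The total bias is $Mi_0$, and there is no external load.

Let $\phi_k,I_k\in\mathbb R^M$ be the phases and currents of row $k$. Let $\psi_k,q_k\in\mathbb R^{M-1}$ be the inductor fluxes and capacitor charges between rows $k$ and $k+1$, with $\psi_0=\psi_N=0$. With $(Bv)_j=v_{j+1}-v_j$, the circuit obeys

$$
\begin{gathered}
I_k=\beta\ddot\phi_k+\dot\phi_k+\sin\phi_k,\qquad \sum_jI_{kj}=Mi_0,\qquad
B\phi_k=\varphi\mathbf 1+\psi_k-\psi_{k-1},\\
I_{k+1}-I_k=B^T(\psi_k/l+\dot q_k),\qquad r\dot q_k+q_k/c=\dot\psi_k .
\end{gathered}\tag{2}
$$

For $N=M=2$ and $\beta=0$ this is the BKP circuit.

The shunt enters through

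$$
K(s)=1+\frac{lc\,s^2}{1+rc\,s},\qquad
\rho=\operatorname{Re}K(i\zeta)=1-\frac{lc\,\zeta^2}{1+(rc\,\zeta)^2}.\tag{3}
$$

Condition (1) is $\rho<0$, and the phase angle of BKP satisfies $\cos\chi=\rho/|K(i\zeta)|$.

Throughout, we fix an arbitrary $\delta\in(0,1)$ and assume

$$
\delta\le\zeta\le1/\delta,\qquad \delta\le lc\le1/\delta,\qquad 0<rc\le1/\delta .\tag{4}
$$

Lowering $l$ at fixed $lc$ and $rc$ scales all three shunt impedances together. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\delta$, never on $N$, $M$ or $\varphi$.

## III. Exact in-phase solution and its perturbations

Put

$$
\alpha_j=\Big(j-\frac{M+1}2\Big)\varphi,\qquad a=\frac1M\sum_j\cos\alpha_j=\frac{\sin(M\varphi/2)}{Mb}.
$$

For every $l$, Eqs. (2) have the in-phase solution

$$
\phi_{kj}=\Sigma(t)+\alpha_j,\qquad \psi_k=q_k=0,\qquad \beta\ddot\Sigma+\dot\Sigma+a\sin\Sigma=i_0 .\tag{5}
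$$

We assume $i_0>|a|$. The last equation then has a running solution with periodic $\dot\Sigma$, unique up to a time shift [11]. Let $\zeta$ be the mean of $\dot\Sigma$, choose $\Sigma(0)=\pi/2$, and set $g=\dot\Sigma/\zeta$. Since $|\dot\Sigma-i_0|\le|a|$,

$$
g=1+O(a),\qquad \beta\dot g=O(a),\qquad \Sigma=\zeta t+\pi/2+O(a).\tag{6}
$$

For $\beta=0$ one has explicitly

$$
\zeta=\sqrt{i_0^2-a^2},\qquad g=\frac{\zeta}{i_0+a\cos\zeta t}\asymp1,\qquad
e^{i\Sigma}=i\,\frac{e^{i\zeta t}+\sigma}{1+\sigma e^{i\zeta t}},\qquad \sigma=\frac a{i_0+\zeta}.\tag{7}
$$

We call (5) *stable* if all Floquet multipliers, except the simple multiplier 1 due to time translation, lie inside the unit circle. It then attracts nearby solutions of (2) exponentially, up to a time shift. We call it *unstable* if a multiplier lies outside.

As usual for identical coupled oscillators [12], the linearized equations separate. Take perturbations of $\phi_k$ proportional to $\cos[(k-\frac12)\theta]$, and those of $\psi_k,q_k$ proportional to $\sin k\theta$, where $\theta=0,\pi/N,\dots,(N-1)\pi/N$.

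The sector $\theta=0$ is the linearization of the scalar equation in (5). Its multipliers are 1 and, if $\beta>0$, $e^{-2\pi/\beta\zeta}$.

In the other sectors put $\mu=4\sin^2(\theta/2)$. Write the amplitude of the phase perturbation as $e^{\lambda t}v(t)$, with $v$ of period $2\pi/\zeta$. Eliminating $\psi$ and $q$ gives

$$
\big[\beta s^2+s+C(t)+K(s)A\big]v=0,\tag{8}
$$

$$
s=\lambda+\partial_t,\qquad C=\operatorname{diag}\cos(\Sigma+\alpha_j),\qquad A=\frac{B^TB}{\mu l}.
$$

On the $n$th harmonic, $s$ acts as $s_n=\lambda+in\zeta$. We must find the exponents in the half-strip

$$
\mathbb S=\{\operatorname{Re}\lambda\ge0,\ |\operatorname{Im}\lambda|\le\zeta/2\}.
$$

The elimination loses none of them, because $1+rcs_n\ne0$ there. In $\mathbb S$ we have $|s_n|\ge|\lambda|$, and $|s_n|\ge\zeta/2$ for $n\neq0$. Inner products of periodic functions will include the time average.

Let $e=\mathbf 1/\sqrt M$, $\Pi=ee^T$ and $Q=1-\Pi$. The eigenvalues of $B^TB$ are $4\sin^2(\pi j/2M)$, $0\le j<M$, so that $\|Qv\|\le M\|Bv\|$. Inverses of $A$ are taken on the range of $Q$. The rigid motion $e$ of a row couples to its deformations through

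$$
f=QCe=x_c\cos\Sigma-x_s\sin\Sigma,\qquad x_c+ix_s=M^{-1/2}Q\,(e^{i\alpha_j})_j .
$$

For $\beta=0$, Eq. (7) gives

$$
g^{-1}f=-x_c\sin\zeta t-x_s\,(a+i_0\cos\zeta t)/\zeta .\tag{9}
$$

It also shows that $gf$ has zero mean and first harmonic $-\frac{2\zeta}{i_0+\zeta}(x_c\sin\zeta t+x_s\cos\zeta t)$. Under reflection of the row, which commutes with $A$, the vector $x_c$ is even and $x_s$ is odd. Hence, if $F$ acts on the $n$th harmonic as a function $F_n$ of $A$,

$$
\langle g^{-1}f,Fgf\rangle=\tfrac12\big(\mathcal J[F_1]+\mathcal J[F_{-1}]\big),\qquad
\mathcal J[X]=\frac{\zeta\,x_c^TXx_c+i_0\,x_s^TXx_s}{i_0+\zeta}.\tag{10}
$$

This identity is exact, however anharmonic the oscillation is.

## IV. Narrow rows and resonance effects

In this section $\beta=0$. Define

$$
\Omega=\frac1{\sqrt{lc}},\qquad \gamma=\frac r{2l},\qquad \Delta=\zeta-\Omega,\qquad \eta=\frac{\mu lM^2}{\gamma},
$$

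$$
G=\frac\zeta2\,\mathcal J[A^{-1}],\qquad \mathcal R_\mu=\frac{G\Delta}{2\gamma(\gamma^2+\Delta^2)} .\tag{11}
$$

Assume $|\cos\chi|\ge\delta$ and $|\mathcal R_\mu-1|\ge\delta$. We count the exponents in $\mathbb S$ along an arbitrary sequence of parameter sets with $\eta\to0$. Sizes and flux may vary along the sequence. From the definitions,

$$
\gamma\lesssim1,\qquad \|A^{-1}\|\le\eta\gamma,\qquad 0<G\lesssim\eta\gamma,\qquad \|A^{-1/2}f(t)\|^2\lesssim G .
$$

We have $K=(s^2+2\gamma s+\Omega^2)/(\Omega^2+2\gamma s)$. If $\gamma\le\Omega/2$, its zeros have real part $-\gamma$ and are at least $\Omega$ apart. Otherwise they stay a fixed distance to the left of the imaginary axis. Thus, in $\mathbb S$,

$$
m:=\inf_n\frac{|K(s_n)|}{1+|s_n|}\gtrsim\gamma .
$$

We also write $m_1=\min_{|n|\le1}|K(s_n)|$.

Insert $v=gxe+y$, with $x$ scalar and $y=Qy$, into (8). Since $\dot g=-ag\cos\Sigma$,

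$$
sx=-g^{-1}f^Ty,\qquad (s+QCQ+KA)y=-gfx .
$$

The operator $E=A^{-1/2}(s+QCQ)A^{-1/2}K^{-1}$ has norm $\lesssim\eta\gamma/m\lesssim\eta$. We can therefore eliminate $y$:

$$
sx=\mathcal Fx,\qquad \mathcal F=g^{-1}f^TA^{-1/2}K^{-1}(1+E)^{-1}A^{-1/2}fg .
$$

Here $\|\mathcal F\|\lesssim G/m$, so every exponent in $\mathbb S$ satisfies

$$
|\lambda|\lesssim G/m\lesssim\eta .\tag{12}
$$

The harmonics $n\ne0$ of $x$ can now be eliminated by a Neumann series. By (9), the row $n=0$ of $\mathcal F$ has norm $\lesssim G/m_1$. Using (10), we obtain the characteristic equation

$$
\lambda=\frac G\zeta\left[\frac1{K(\lambda+i\zeta)}+\frac1{K(\lambda-i\zeta)}\right]+O\!\left(\frac{G\eta\gamma}{m\,m_1}\right),\tag{13}
$$

whose remainder is analytic in $\lambda$. After passing to a subsequence, one of two cases occurs.

*Away from resonance.* Suppose $\gamma+|\Delta|$ stays bounded below. Then so does $m_1$ for $\lambda=o(1)$, and $\mathcal R_\mu\to0$. Equation (13) becomes

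$$
\lambda=\frac{2G}\zeta\left[\frac{\cos\chi}{|K(i\zeta)|}+o(1)\right].\tag{14}
$$

There is no root in $\mathbb S$ if $\rho<0$. If $\rho>0$, Rouché's theorem gives exactly one, with positive real part.

*Near resonance.* Suppose $\gamma,\Delta\to0$. Then $\cos\chi=-\Delta/\sqrt{\gamma^2+\Delta^2}+o(1)$. Hence $\gamma\lesssim|\Delta|$, and $\Delta$ has the sign of $-\rho$.

Put $p_\pm=\lambda+\gamma\pm i\Delta$ and $p=\min|p_\pm|\ge\gamma$. The numerator of $K(\lambda\pm i\zeta)$ equals $p_\pm(p_\pm\pm2i\Omega)-\gamma^2$. For $\lambda=o(1)$ it follows that

$$
\frac1{K(\lambda\pm i\zeta)}=\pm\frac{\zeta}{2ip_\pm}\big[1+O(|\lambda|+|\Delta|)\big],\qquad m\asymp m_1\asymp p .
$$

By (12) and $p\ge|\lambda|-|\Delta|$, all roots lie in a half-disk $|\lambda|<R(|\Delta|+\sqrt G)$, with a constant $R\ge2$.

Multiply (13) by $p_+p_-$. In this half-disk the two errors are

$$
G(|\lambda|+|\Delta|)^2\lesssim G(\Delta^2+G),\qquad
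G\eta\gamma\,\frac{|p_+p_-|}{p^2}\le G\eta(\gamma+2|\Delta|).
$$

Both are $o(G|\Delta|)$, since $G\lesssim\eta\gamma\lesssim\eta|\Delta|$. Therefore

$$
P(\lambda):=\lambda\big[(\lambda+\gamma)^2+\Delta^2\big]+G\Delta=o(G|\Delta|).\tag{15}
$$

A cubic of this type also describes the collective instability of a free-electron laser [13].

On and beyond the arc, $|\lambda p_+p_-|\ge|\lambda|^3/4\ge2G|\Delta|$, so $|P|\ge G|\Delta|$. On the imaginary axis,

$$
P(i\omega)=G\Delta-2\gamma\omega^2+i\omega(\gamma^2+\Delta^2-\omega^2).
$$

If this were $o(G|\Delta|)$ along a subsequence, its real part would give $2\gamma\omega^2\sim G\Delta$. Its imaginary part would then give $\gamma^2+\Delta^2-\omega^2=o(\gamma|\omega|)$, and hence $\omega^2\sim\gamma^2+\Delta^2$. This means $\mathcal R_\mu\to1$, which is excluded.

By Rouché's theorem, (13) and $P$ have equally many roots in the right half-plane, and none on the axis. The Routh–Hurwitz test gives one root for $\Delta<0$, none for $0<\mathcal R_\mu<1$, and two for $\mathcal R_\mu>1$. The last two are nonreal, because in that case $P\ge G\Delta$ for real $\lambda\ge0$.

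The sequence was arbitrary. Thus, whenever $\eta$ is below a constant depending only on $\delta$, the sector has

$$
\begin{array}{ll}
\text{a growing mode}&\text{if }\rho>0,\\
\text{only decaying modes}&\text{if }\rho<0,\ \mathcal R_\mu<1,\\
\text{a growing complex pair}&\text{if }\rho<0,\ \mathcal R_\mu>1 .
\end{array}\tag{16}
$$

## V. Wide rows

We now allow arbitrarily large $M$. Set

$$
\Lambda=Mb,\qquad \varepsilon^2=\mu l/b^2,\qquad \nabla=B/b,
$$

so that $A=\varepsilon^{-2}\nabla^T\nabla$. We assume $\Lambda\ge2$, $rc\ge\delta$, $|\rho|\ge\delta$ and $\beta\le1/\delta$. We take $\varepsilon$ small and, if $\beta>0$, $\Lambda$ large, with thresholds depending only on $\delta$. Note that

$$
|a|\le1/\Lambda,\qquad \|Qv\|\le\Lambda\|\nabla v\|.\tag{17}
$$

*Two uniform estimates.* For any value of $\Sigma$, the partial sums of $\cos(\Sigma+\alpha_j)-a\cos\Sigma$ are bounded by $2/b$ and vanish at $j=M$. Write $C-\Pi C\Pi=(C-a\cos\Sigma)+a\cos\Sigma\,Q$. Summation by parts in the first term, and (17) in the second, give

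$$
|\langle u,(C-\Pi C\Pi)v\rangle|\le3\big(\|\nabla u\|\|v\|+\|u\|\|\nabla v\|\big).\tag{18}
$$

Next let $d(s,\kappa)=\beta s^2+s+\kappa K(s)$, with $\kappa\ge0$ and $\operatorname{Re}s\ge0$. By (3), $\operatorname{Re}[K(s)/s]\ge0$, so $|d|\ge|s|$. Since $rc\ge\delta$, we have $|K|\asymp1+|s|$ and $|K'|\lesssim1$. Moreover, $\kappa|K|\le|d|+|s||1+\beta s|\lesssim|d|(1+|s|)$. Hence

$$
|d(s,\kappa)|\gtrsim|s|+\kappa .\tag{19}
$$

*Elimination of the harmonics.* Differentiating (5) gives $\beta\ddot g+\dot g+ag\cos\Sigma=0$. This yields the operator identity

$$
(\beta s^2+s+a\cos\Sigma)\,g=g^{-1}(1+\beta s)\,g^2s .
$$

Define

$$
\Gamma=(1+\beta s)g^{-2}(1+\beta s)^{-1}g=g^{-1}-2\beta\dot g\,g^{-3}(1+\beta s)^{-1}g .
$$

This operator equals $g^{-1}$ for $\beta=0$, and is $1+O(a)$ by (6). It is bounded, invertible and Lipschitz in $\lambda$. Multiplying the operator in (8) by $\Gamma\Pi+Q$ on the left and by $g\Pi+Q$ on the right turns it into $D+W$, where

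$$
D=d(s,A),\qquad W=(\Gamma\Pi+Q)(C-\Pi C\Pi)(g\Pi+Q).
$$

Because $\nabla\Pi=0$, the operator $W$ also satisfies (18), with another constant.

Together with (19), this gives $\big\||D|^{-1/2}W|D|^{-1/2}\big\|\lesssim\varepsilon|\lambda|^{-1/2}$. All exponents in $\mathbb S$ therefore lie in a half-disk

$$
|\lambda|<R\varepsilon^2\tag{20}
$$

with a constant $R\geq1$, which we are free to enlarge.

Put $S=(1+A)^{1/2}$. For a time-independent vector $\xi$, define

$$
\|\xi\|_*^2=\varepsilon^2\|\xi\|^2+\varepsilon^{-2}\|\nabla\xi\|^2 .
$$

We call a matrix $X$ of order $O_*(h)$ if $|\langle\xi',X\xi\rangle|\lesssim h\|\xi'\|_*\|\xi\|_*$. Equation (18) implies

$$
\|S^{-1}WS^{-1}\|\lesssim\varepsilon,\qquad
\|S^{-1}W\xi\|+\|S^{-1}W^\dagger\xi\|\lesssim\varepsilon\|\xi\|+\|\nabla\xi\|\lesssim\|\xi\|_* .\tag{21}
$$

Let the index $\mathrm f$ denote the harmonics $n\neq0$. On them, $|D|\gtrsim S^2$ and $|\partial_sd|\lesssim|d|$. So $D_{\mathrm f}+W_{\mathrm{ff}}$ is invertible in (20), and

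$$
S(D_{\mathrm f}+W_{\mathrm{ff}})^{-1}S=SD_{\mathrm f}^{-1}S\big|_{\lambda=0}+O(\varepsilon).
$$

The exponents are exactly the points where the Schur complement on $n=0$ is singular. This complement is the analytic $M\times M$ matrix

$$
T(\lambda)=\lambda+A+W_{00}-V+O_*(\varepsilon),\qquad V=W_{0\mathrm f}D_{\mathrm f}^{-1}W_{\mathrm f0},\tag{22}
$$

with $W_{00}$ and $V$ evaluated at $\lambda=0$. The terms $\beta\lambda^2$ and $[K(\lambda)-1]A$, and the $\lambda$ dependence of $\Gamma$, contribute only $O_*(\varepsilon^2)$.

*The mean coupling.* We have $\Pi W_{00}\Pi=0$. Also $QW_{00}\Pi=0$, because $gC$ is the derivative of a periodic function.

By (6), the mean of $e^{i\Sigma}$ is $O(a)$. The mean of $C$ is thus $O(a)$ times a matrix of the same form as $C$. Equations (17) and (18) then give $QW_{00}Q=O_*(\varepsilon^2)$. Only the triangular block $X=\Pi W_{00}Q=O_*(1)$ remains.

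*The oscillating coupling.* Write $D_1=d(i\zeta,A)$ and $d_1=d(i\zeta,4/\varepsilon^2)$. We show that, for every width,

$$
V=v_0\Pi+v_1Q+O_*(\varepsilon^{1/3}),\qquad v_0=\langle e,Ve\rangle,\qquad v_1=\tfrac12\operatorname{Re}d_1^{-1}.\tag{23}
$$

Both $v_0$ and $v_1$ are real and $O(\varepsilon^2)$.

If $\Lambda\le\varepsilon^{-5/3}$, then (17) gives $\varepsilon\|Q\xi\|+\|\nabla\xi\|\lesssim\varepsilon^{1/3}\|\xi\|_*$. By (21), every block of $V$ other than $\Pi V\Pi$ is $O_*(\varepsilon^{1/3})$. So is $v_1Q$, and (23) follows.

If $\Lambda>\varepsilon^{-5/3}$, let $U$ be multiplication by $U_j=ie^{i\alpha_j}$. By (6),

$$
W=\tfrac12\big(Ue^{i\zeta t}+\bar Ue^{-i\zeta t}\big)+O(a),\qquad |a|\,\|\xi\|\le\varepsilon^{2/3}\|\xi\|_* .
$$

With (21), this gives

$$
\|S^{-1}U\xi\|\lesssim\|\xi\|_*,\qquad V=\tfrac14\big(\bar UD_1^{-1}U+\text{c.c.}\big)+O_*(\varepsilon^{2/3}),\tag{24}
$$

where c.c. is the entrywise conjugate.

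Let $L=\nabla^T\nabla$. The sequence $U_j$ satisfies $|(\nabla U)_j|=2$. Furthermore, $[(L-4)U]_j$ vanishes except at the two ends, where its modulus is at most $6/b$. The discrete product rule reads

$$
\langle u,(L-4)(U\xi)\rangle=\sum_j\bar u_j\xi_j[(L-4)U]_j+\sum_j(\nabla\xi)_j\big[U_j(\nabla\bar u)_j-\bar u_j(\nabla U)_j\big].
$$

The second sum is $\lesssim\varepsilon\|Su\|\|\xi\|_*$. For the first we use

$$
b^{-1}\max_j|u_j|^2\le\|u\|^2/\Lambda+2\|u\|\|\nabla u\| .
$$

The right side is $\lesssim\varepsilon\|Su\|^2$, and the same expression for $\xi$ is $\lesssim\varepsilon^{-1/3}\|\xi\|_*^2$. Hence

$$
\|S^{-1}(L-4)(U\xi)\|\lesssim\varepsilon^{1/3}\|\xi\|_* .
$$

Finally,

$$
D_1^{-1}-d_1^{-1}=-\frac{K(i\zeta)}{\varepsilon^2d_1}\,D_1^{-1}(L-4),
$$

where both the prefactor and $SD_1^{-1}S$ are bounded. Inserting this into (24) gives $V=v_1+O_*(\varepsilon^{1/3})$. In particular $v_0=v_1+O(\varepsilon^{7/3})$, which completes the proof of (23).

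Equation (22) has now become

$$
T(\lambda)=\lambda+A-v_0\Pi-v_1Q+X+O_*(\varepsilon^{1/3}).\tag{25}
$$

*Signs.* For $\kappa>0$,

$$
\operatorname{Re}\frac1{d(i\zeta,\kappa)}=\frac{\kappa\rho-\beta\zeta^2}{|d(i\zeta,\kappa)|^2}.\tag{26}
$$

Thus $v_1\operatorname{sgn}\rho\asymp\varepsilon^2$.

For $\beta=0$, Eq. (10) gives exactly $v_0=\mathcal J[\operatorname{Re}D_1^{-1}]$. Taking $v=e$ in (18) shows that $\|A^{-1/2}x_{c,s}\|\le3\varepsilon$. By (6) and (19), the same formula for $v_0$ therefore holds for $\beta>0$, up to $O(a\varepsilon^2)$.

The spectral measures of $A$ in $x_c$ and $x_s$ have total mass $1-a^2\ge3/4$. Their total first moment is at most $4/\varepsilon^2$, and their total inverse moment is at most $18\varepsilon^2$. By Markov's inequality, mass at least $1/4$ lies in $1/72\le\varepsilon^2\kappa\le16$. There (26) has the sign of $\rho$ and size $\asymp\varepsilon^2$.

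No eigenvalue contributes with the opposite sign if $\rho<0$, or if

$$
\rho>0\quad\text{and}\quad\kappa\rho\ge\beta\zeta^2\ \text{ for every nonzero eigenvalue }\kappa\text{ of }A.\tag{27}
$$

In both cases $v_0\operatorname{sgn}\rho\asymp\varepsilon^2$. For $\beta>0$, the error $O(a\varepsilon^2)$ is absorbed because $\Lambda$ is large.

*Stability for $\rho<0$.* The diagonal matrix $\lambda+A-v_0\Pi-v_1Q$ has real part $\gtrsim\varepsilon^2+A$. Multiply (25) on both sides by $(\varepsilon^2+A)^{-1/2}$. The main part is then block triangular, with a bounded off-diagonal block and boundedly invertible diagonal blocks. The remainder, of norm $O(\varepsilon^{1/3})$, cannot make it singular. So there is no exponent in $\mathbb S$.

*Instability under (27).* The eigenvalues of the main part of (25) become dense as $M\to\infty$, and the remainder is not Hermitian. We cannot follow a single eigenvalue, so we use the determinant.

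Choose $R$ with $R\varepsilon^2\ge2\max(v_0,v_1)$. Eliminate the modes with $\kappa>2R\varepsilon^2$ by a second Schur complement. Their block is boundedly invertible in the scaling just used, and $X$ does not map into them. With $z=\lambda/\varepsilon^2$, this leaves an analytic $n_0\times n_0$ matrix

$$
Z(z)=z-Y+O(\varepsilon^{1/3}),\qquad \operatorname{Re}z>0,\quad |z|<R,
$$

with the error in operator norm.

The matrix $Y$ is bounded, and is diagonal except for its first row. Its eigenvalues are $v_0/\varepsilon^2$ and the retained numbers $(v_1-\kappa_j)/\varepsilon^2$, $j\ge1$. Since

$$
\frac{2j}{\varepsilon^2\Lambda}\le\frac{\sqrt{\kappa_j}}{\varepsilon}\le\frac{\pi j}{\varepsilon^2\Lambda},
$$

both $n_0$ and the number of $j\ge0$ with $\kappa_j\le v_1/2$ are $\asymp1+\varepsilon^2\Lambda$. A fixed positive fraction of the eigenvalues of $Y$ thus lies in a fixed compact subinterval of $(0,R)$.

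Suppose that $\det Z$ had no zero in the open half-disk along some sequence with $\varepsilon\to0$. The functions $h=n_0^{-1}\log|\det Z|$ would be harmonic there and uniformly bounded above. Off the real axis, $\|(z-Y)^{-1}\|\lesssim1+|\operatorname{Im}z|^{-2}$, so

$$
h(z)-n_0^{-1}\log|\det(z-Y)|\to0 .
$$

Pass to a subsequence on which the eigenvalue distributions of $Y$ converge to a probability measure $\nu$ on the real line. Then $h(z)\to\int\log|z-x|\,d\nu(x)$ off the real axis. By Harnack's principle, a further subsequence converges to a harmonic function on the whole half-disk.

The logarithmic potential of $\nu$ therefore agrees almost everywhere with a harmonic function. Its distributional Laplacian $2\pi\nu$ must vanish on $(0,R)$, contradicting the positive fraction found above. Hence there is a growing mode for all sufficiently small $\varepsilon$, uniformly in $M$.

## VI. Locking criteria

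Both results concern the state (5) under assumptions (4), for any $N,M\ge2$ and $0<\varphi\le\pi$. Put $\ell=\min\{M,1/b\}$.

**Result 1 (arrays of arbitrary size).** *There are constants $l_*,\Lambda_*>0$, depending only on $\delta$, such that the following holds whenever $rc\ge\delta$ and $|\rho|\ge\delta$.*

*(a) For $\beta=0$ and $l\ell^2\le l_*$, the in-phase state is stable if (1) holds and unstable otherwise.*

*(b) For $\beta=0$ and any $l$, violation of (1) implies instability as soon as $l\ell^2\sin^2(\pi/2N)\le l_*$.*

*(c) For $0<\beta\le1/\delta$, $Mb\ge\Lambda_*$ and $l\ell^2\le l_*$, condition (1) implies stability for every $N$. Its violation implies instability for every $N\ge M$.*

To prove (a) and (b), consider a sector with $\mu l\ell^2\le4l_*$. If $Mb\ge2$, then $\varepsilon^2=\mu l\ell^2$ and Sec. V applies. If $Mb<2$, then $M\le2\ell$, $\gamma\gtrsim1$ and $|\cos\chi|\gtrsim1$. So $\eta$ and $\mathcal R_\mu$ are $O(l_*)$, and (16) applies with a smaller $\delta$. In (a) every sector qualifies. In (b) we use $\mu=4\sin^2(\pi/2N)$.

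Part (c) follows from Sec. V. For $N\ge M$, the nonzero eigenvalues of $A$ in the sector just mentioned are at least $1/l$, which gives (27) when $\rho>0$.

For the second result define

$$
J=\mathcal J[(B^TB)^{-1}],\qquad
r_c=\sqrt{2\zeta J}\,\cos\frac{\pi}{2N}\;l^{3/2},\qquad
\mathcal R=\Big(\frac{r_c}{r}\Big)^2\frac{2\gamma\Delta}{\gamma^2+\Delta^2}.\tag{28}
$$

The number $J$ is explicit, since $x^T(B^TB)^{-1}x=\sum_{j<M}(x_1+\dots+x_j)^2$ for vectors of zero mean.

**Result 2 (low-loss shunts).** *There is a constant $\eta_*>0$, depending only on $\delta$, with the following property. Let $\beta=0$, $M^2l^2/r\le\eta_*$, $|\cos\chi|\ge\delta$ and $|\mathcal R-1|\ge\delta$. Then the in-phase state is stable if and only if*

$$
l>\frac1{c\zeta^2}+r^2c\qquad\text{and}\qquad\mathcal R<1 .\tag{29}
$$

*If only the second condition fails, a complex pair of multipliers lies outside the unit circle.*

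Indeed, $\eta\le8M^2l^2/r$ in every sector. For $\rho<0$ we have $\Delta>0$, and $\mathcal R_\mu$ is proportional to $\mu$. Its largest value, at $\mu=4\cos^2(\pi/2N)$, is $\mathcal R$. We apply (16) to all sectors for stability, and to this last sector for instability.

Several special cases clarify these results.

(i) For $N=M=2$ one has $\mu=2$ and $J=i_0b^2/[2(i_0+\zeta)]$. Equation (14) then reproduces the Lyapunov coefficient of BKP, including its prefactor.

(ii) As a function of the detuning, $\mathcal R$ has its maximum $w=(r_c/r)^2$ at $\Delta=\gamma$. The inequality $\mathcal R>1$ thus has solutions exactly for $r<r_c$, namely

$$
w-\sqrt{w^2-1}<\Delta/\gamma<w+\sqrt{w^2-1}.
$$

In this window the resonator follows the row phases too slowly, and the restoring force drives growing oscillations.

(iii) For the two-cell circuit,

$$
r_c=\sin\frac\varphi2\,\sqrt{\frac{i_0\zeta}{2(i_0+\zeta)}}\;l^{3/2}.
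$$

Take $r=r_c/2$, choose $c$ so that $\Delta=\gamma$, and let $l\to0$. Then $l^2/r\to0$ and $\cos\chi\to-1/\sqrt2$, so the BKP theory predicts stability. But $\mathcal R=4$, and the state is unstable. For Fig. 3 of Ref. [6], where $i_0=1.5$, $l=0.2$ and $r=0.1$, the formula gives $r_c<0.055$ at every flux. No window is predicted there.

(iv) Some upper bound on $l$ is necessary in Result 1(a). Take $M=2$ and $0<\varphi<\pi$, and let $l\to\infty$ at fixed $lc$ and $rc$. Then $A\to0$, and two exponents of (8) tend to the time averages of $-C_{jj}$. By (7) these are $\pm ab/(i_0+\zeta)$, and one is positive.

## VII. Conclusions

The two-cell condition (1) governs unloaded generalized hybrid arrays of every size. At fixed noninteger flux, the admissible inductance does not shrink as rows or columns are added. For rows holding enough flux quanta, the same condition guarantees locking with junction capacitance as well.

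The design rule for the resistance needs a correction. BKP obtained from (1) the upper bound $r<\zeta l/2$. In the range of Result 2, avoiding the oscillatory window at all detunings also requires a lower bound, so that to leading order

$$
r_c<r<\zeta l/2 .
$$

We have not evaluated $l_*$, $\Lambda_*$ and $\eta_*$ numerically, and they depend on the chosen distance from the stability boundaries. The results concern local stability of the state with all rows in phase, in which neighboring columns still differ by $\varphi$. Other locked states, an external load, vertical and mutual inductances, parameter spread and noise are not covered.
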